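# Stability of tachyonic Bianchi type-I universes without acceleration

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bianchi type-I expansion histories that admit a tachyonic potential are determined. When the equation of state stays away from $-1$ and $0$, has bounded derivatives, and $da/dt$ has a finite limit, the reconstructed universe is proved to be nonlinearly stable on every three-torus. No symmetry of the perturbation, smallness of the anisotropy or power law is assumed. When $da/dt$ oscillates, resonance can destroy this stability, and the outcome depends on the size of the torus.

## I. Introduction

Sen's rolling tachyon [1] acts as a fluid of negative pressure. Feinstein [2] and Padmanabhan [3] found that an inverse-square potential gives $a\propto t^n$ with $n>2/3$, and [3] reconstructs the potential from a given Friedmann–Robertson–Walker (FRW) expansion. Suresh [4] extended the reconstruction to the Bianchi type-I metric. Homogeneous attractors were studied in [5–7], and the initial value problem in [8]. An inhomogeneous tachyon can develop caustics [9,10].

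A reconstructed potential explains an expansion history only if nearby solutions follow that history too. For canonical scalar fields, such stability was proved under accelerated expansion by Ringström [11]. Without acceleration, the closest result is due to Bernhardt [12]. He proved that the power laws $2/3<n<1$ of a canonical field with exponential potential are stable on the torus. Bernhardt, Fajman and Wyatt [13] then treated polytropic fluids near the Einstein–de Sitter universe. In both works the background is a power law, at least asymptotically. We know of no published nonlinear stability theorem for a non-accelerating tachyon.

The present work treats general histories, in which the equation of state and the sound speed need not converge, for a general first-order scalar Lagrangian. Theorem 1 proves stability when $da/dt\to0$. When $da/dt$ stays between positive constants, it reduces stability to finitely many ordinary differential equations, and it proves nonlinear instability when one of them has a growing Floquet mode. Section IV applies this to the tachyon and corrects the reconstruction of [4], which omits two Einstein equations.

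Several tools are borrowed:

- conformal wave gauges [11,12,14], with an adjustable damping constant [13];
- corrected energies [12,15];
- the use of the gauge condition to control slowly varying quantities [12];
- the bootstrap from linear to nonlinear instability [16].

Our gauge makes the first-order couplings triangular for every history and sound speed. We set $8\pi G$ and the speed of light equal to one.

## II. Perfect fluid and general scalar field in Bianchi type-I metric

On a flat three-torus $\mathbb T^3$ take
$$dS^2=-dt^2+\sum_{i=1}^3R_i^2(t)(dx^i)^2 .$$
Put $H_i=d\ln R_i/dt$, $a=(R_1R_2R_3)^{1/3}$, $\sigma=\ln a$ and $H=d\sigma/dt>0$. A dot means $\partial_\sigma$. A prime means $\partial_\tau$, where $d\tau=dt/a$. Define
$$\mathcal H=\sigma'=\frac{da}{dt},\qquad \epsilon=-\frac{\dot H}{H},\qquad\text{so that}\qquad \dot{\mathcal H}=(1-\epsilon)\mathcal H .$$

For a fluid at rest with $p=w\rho$, the Einstein equations are $\sum_{i<j}H_iH_j=\rho$ and $dH_i/dt+3HH_i=(\rho-p)/2$. Subtracting the mean of the last three, and differentiating the first, gives the equivalent system
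$$a^3(H_i-H)=q_i=\text{const},\qquad \rho=3H^2-\tfrac12a^{-6}\sum q_i^2,\qquad \dot\rho=-3(1+w)\rho . \tag{1}$$
We write $\Omega=\rho/3H^2$ and $\Sigma=1-\Omega=\sum(H_i-H)^2/6H^2$.

Let the source be a scalar field that is strictly monotonic along the solution. Relabel it so that $\phi=\sigma$ there. Any Lagrangian depending on $\phi$ and $(\partial\phi)^2$ can then be written as
$$P=H(\phi)^2f(Y,\phi),\qquad Y=-H(\phi)^{-2}\hat g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi ,$$
with $Y=1$ on the solution. For a general metric $\hat g$ the field equations are
$$\begin{aligned}&\hat R_{\mu\nu}=2f_Y\partial_\mu\phi\,\partial_\nu\phi+H(\phi)^2(Yf_Y-f)\hat g_{\mu\nu},\\ &\hat\nabla^\mu(f_Y\partial_\mu\phi)+H(\phi)^2\left[\epsilon(\phi)(Yf_Y-f)+\tfrac12f_\phi\right]=0 .\end{aligned}\tag{2}$$

We call a smooth solution, considered for $\sigma\ge\sigma_0$, **regular** if:

1. it exists for all later $t$, with $H>0$, $\rho>0$ and $\limsup w<0$;
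2. $f$ and each of its derivatives are bounded on some strip $|Y-1|\le r_0$;
3. $f_Y$ and $f_Y+2f_{YY}$ have positive lower bounds on $Y=1$.

On $Y=1$ we have
$$3\Omega=2f_Y-f,\qquad f_Y=\tfrac32\Omega(1+w),\qquad \epsilon=f_Y+3\Sigma,\qquad \dot\Sigma=-2(3-\epsilon)\Sigma .$$
Thus $\epsilon$ is bounded with all derivatives and has a positive lower bound, and $a\to\infty$. Since $\rho a^3$ eventually increases, (1) gives $\Sigma=O(a^{-3})$. It follows that $\limsup\epsilon<3/2$ and that each $R_i/a$ converges. We scale the $x^i$ so that these limits are $1$.

Now put $f_0=f+3\Sigma(\phi)Y$. On $Y=1$,
$$f_0=2\epsilon-3,\qquad \partial_Yf_0=\epsilon . \tag{3}$$
Hence the flat FRW metric with the same $a(t)$, together with $\phi=\sigma$, solves (2) with $f_0$ in place of $f$. Define
$$b=\frac{f_{YY}(1,\sigma)}{\epsilon},\qquad c^2=\frac1{1+2b},\qquad m=\frac{\epsilon}{c^2}.$$
Here $c$ is the sound speed of that FRW solution. Both $c$ and $m$ lie between positive constants and have bounded derivatives. Its curvature perturbation with wave vector $k$ obeys [17]
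$$\zeta''+(2+\dot m/m)\mathcal H\zeta'+c^2k^2\zeta=0 . \tag{4}$$
Call the mode $k$ **damped** if there are $C,\delta>0$ such that, for every solution of (4), $|\zeta|+|\zeta'|$ changes by a factor at most $Ce^{-\delta(\sigma_2-\sigma_1)}$ between any times $\sigma_1\le\sigma_2$.

## III. Inhomogeneous scalar field near a Bianchi type-I metric

Write a perturbed solution, in the coordinates $(\tau,x)$, as
$$\hat g=a^2g,\qquad g=\eta+h,\qquad \phi=\sigma+u ,$$
where $\eta$ is the Minkowski metric. Put $U=(u,h)$ and $W=(U,\mathcal H^{-1}\partial U)$. Let $W_*$ be $W$ without the undifferentiated components $h_{ij}$. The symbols $\partial$ and $\nabla$ denote the space-time and spatial coordinate gradients. Fix an integer $s\ge3$.

Consider smooth data at $\sigma_0$ that satisfy the constraints. Measure their distance from the background data in $H^{s+1}$ for the metric and field, and in $H^s$ for the normal derivatives. The background is **stable** on a given torus if all sufficiently close data have a development on $[\sigma_0,\infty)\times\mathbb T^3$ with these properties:

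- It is future causally geodesically complete.
- $W$ and $\mathcal H^{-2}\partial^2U$ differ from their background values by a uniform amount that tends to zero with the distance of the data.
- For some $\delta>0$ and some constant matrix $h^\infty_{ij}$,
$$|W_*|+|h_{ij}-h^\infty_{ij}|+\mathcal H^{-2}|\partial^2U|=O(a^{-\delta}). \tag{5}$$

**Theorem 1.** *Consider a regular Bianchi type-I solution.*

*(a) If $\mathcal H\to0$, it is stable on every torus. Moreover, for each $\lambda<1$, sufficiently small perturbations satisfy $\|\nabla\partial U\|_{H^{s-1}}=O(a^{-\lambda})$.*

*(b) If $\mathcal H$ stays between positive constants, it is stable on every torus whose nonzero modes are all damped. All sufficiently large $|k|$ are damped. If $\mathcal H$ and $c$ converge, every $k\neq0$ is damped.*

*(c) Suppose that the solution is isotropic and that $\mathcal H$ and $c$ have a common period in $\sigma$. Suppose that (4) has a Floquet multiplier of modulus greater than one for some mode of the torus. Then there are $\varepsilon_0>0$ and an initial time with the following property. There are data arbitrarily close in $C^\infty$ to the background whose developments contain a point where the scalar curvature $R_\phi$ of the level set of $\phi$ satisfies $|R_\phi|\ge\varepsilon_0H(\phi)^2$.*

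The conclusion of (c) does not depend on coordinates. On the background $R_\phi=0$.

### A. Gauge

Let $\Gamma_\mu=g_{\mu\nu}g^{\kappa\gamma}\Gamma^\nu_{\kappa\gamma}[g]$. We impose $\Gamma_\mu=F_\mu$, where
$$F_0=\mathcal H\left[\alpha h_{00}+2\epsilon(b+2)u\right],\qquad F_i=2\mathcal Hh_{0i}. \tag{6}$$
The constant $\alpha\ge2$ is taken so large that the quadratic form
$$2\epsilon\,\xi^2+(1+4m)\xi\chi+(4\alpha-6)\chi^2 \tag{7}$$
is uniformly positive definite. In cases (b) and (c) we require the same of
$$2\mathcal H\xi^2-2(1+m\mathcal H^2)\xi\chi+(4\alpha-6)\mathcal H\chi^2 . \tag{8}$$
The background satisfies the gauge, because it has $u=h_{0\mu}=0$ and $\det g_{ij}=1$.

The conformal transformation law gives
$$\begin{aligned}\hat R_{\mu\nu}={}&-\tfrac12g^{\kappa\gamma}\partial_\kappa\partial_\gamma g_{\mu\nu}+\partial_{(\mu}\Gamma_{\nu)}+2\mathcal H\Gamma^0_{\mu\nu}+2\epsilon\mathcal H^2\delta^0_\mu\delta^0_\nu\\&+g_{\mu\nu}\left[\mathcal Hg^{0\kappa}\Gamma_\kappa-(3-\epsilon)\mathcal H^2g^{00}\right]+(\text{terms quadratic in }\partial g).\end{aligned}$$
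The reduced equations are (2) with $F_\mu$ substituted for $\Gamma_\mu$, both here and in $\Box_g\phi=g^{\mu\nu}(\partial_\mu\partial_\nu\phi-\Gamma_\mu\partial_\nu\phi)$.

By condition 3 they form a symmetric hyperbolic system for $(U,\partial U)$ near the background. Such a system is locally well posed in $H^s$, with continuous dependence on the data. A smooth solution continues while its $H^s$ norm is bounded and its values remain in a compact part of the region of hyperbolicity [18].

On the initial slice take $h_{0\mu}=0$ and determine $h_{0\mu}'$ from the gauge condition. The constraints then give $(\Gamma_\mu-F_\mu)'=0$ there. The reduced equations differ from (2) by terms linear in $\Gamma-F$ and its first derivatives, with no such derivatives in the scalar equation. The Bianchi identity therefore gives a homogeneous linear wave equation for $\Gamma-F$. Hence $\Gamma=F$ persists and (2) holds, as in [11].

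For small $W$ and late times, each component $\psi$ of $U$ satisfies
$$\psi''-2B^i\partial_i\psi'-C^{ij}\partial_i\partial_j\psi=\mathcal H^2(LW+Q). \tag{9}$$
Here $LW$ is the linear part in the $f_0$ theory. The functions $B,C,Q$ of $(W,\sigma)$ are smooth with bounded derivatives. Let $c_\psi=c$ for $u$ and $c_\psi=1$ for $h$. Then
$$|B|+|C^{ij}-c_\psi^2\delta^{ij}|+|\partial_WQ|\lesssim|W|+\Sigma,\qquad |Q|\lesssim|W||W_*|+\Sigma . \tag{10}$$
The first bound also holds for the $\sigma$-derivatives of $B$ and $C^{ij}-c_\psi^2\delta^{ij}$. For the last bound, note that any small constant $h_{ij}$, with $W_*=0$, solves the $f_0$ theory and satisfies the gauge. So the $f_0$ part of $Q$ vanishes when $W_*=0$. The same reasoning applies to the nonlinear parts of the gauge conditions and the constraints.

To compute the linear part, put
$$z=h_{00}+2\epsilon u,\qquad y=z+2\dot u .$$
The linear part of $Y-1$ is $y$. By (3), the variations of $f_Y$ and $Yf_Y-f$ in the $f_0$ theory are $\epsilon by+\dot\epsilon u$ and $\epsilon by-\dot\epsilon u$. The variation of $\frac12f_\phi$ is $\frac12\dot\epsilon y+\ddot\epsilon u$. The linearized Einstein and scalar equations are therefore
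$$\begin{aligned}&\tfrac12(h''_{\mu\nu}-\Delta h_{\mu\nu})+\mathcal Hh'_{\mu\nu}+\partial_{(\mu}F_{\nu)}-2\mathcal H\partial_{(\mu}h_{\nu)0}-4\epsilon\mathcal H\delta^0_{(\mu}\partial_{\nu)}u\\&\quad=2\mathcal H^2(\epsilon by+\dot\epsilon u)\delta^0_\mu\delta^0_\nu+\left[\mathcal HF_0+\mathcal H^2\big(\epsilon by-\dot\epsilon u-(3-\epsilon)z\big)\right]\eta_{\mu\nu},\end{aligned}\tag{11}$$
$$\ddot u+(3-\epsilon)(\dot u+z)-\frac{\Delta u}{\mathcal H^2}+\frac{\partial_\sigma(\epsilon by)+\frac12\dot\epsilon y}{\epsilon}+(3-2\epsilon)by+\dot\epsilon u=\frac{F_0}{\mathcal H}. \tag{12}$$

Insert (6). Let $\simeq$ denote equality up to terms $\mathcal H^2U$ with bounded coefficients that depend only on time. Then
$$\begin{aligned}h_{00}''-\Delta h_{00}+2(\alpha-1)\mathcal Hh_{00}'&\simeq0,\\ u''-c^2\Delta u+(2+\dot m/m)\mathcal Hu'&\simeq-bc^2\mathcal Hh_{00}',\\ h_{0i}''-\Delta h_{0i}+2\mathcal Hh_{0i}'&\simeq\partial_i(2\mathcal Hz-F_0),\\ h_{ij}''-\Delta h_{ij}+2\mathcal Hh_{ij}'&\simeq4\epsilon b\mathcal Hu'\delta_{ij}.\end{aligned}\tag{13}$$
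The coefficient of $u$ in $F_0$ was chosen to cancel $u'$ in the first line. As a result, each right side involves only earlier unknowns.

### B. Estimates

Define
$$\mathcal N=\|\nabla\partial U\|_{H^{s-1}},\qquad D=\mathcal H^{-2}\mathcal N,\qquad \omega=\|W\|_\infty+D+\Sigma .$$
We work on an interval that starts at a sufficiently late time $\sigma_1$, and on which $\omega\le\omega_*$ with $\omega_*$ small. Constants do not depend on $\sigma_1$, $\omega_*$ or the solution.

In all three cases $\mathcal H$ is bounded. The Poincaré and Sobolev inequalities, together with (9), give
$$\|\nabla W\|_{H^{s-1}}\lesssim\mathcal HD,\qquad \frac{|\nabla U|}{\mathcal H}+\frac{|\nabla\partial U|}{\mathcal H^2}\lesssim D,\qquad |\partial W|\lesssim\mathcal H\omega . \tag{14}$$

**Lemma 1.** *For some $\delta_0>0$,*
$$\|W_*(\sigma)\|_\infty\lesssim e^{-\delta_0(\sigma-\sigma_1)}\omega(\sigma_1)+(D+\Sigma)(\sigma)+\int_{\sigma_1}^\sigma e^{-\delta_0(\sigma-r)}(D+\Sigma)\,dr ,$$
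*and consequently*
$$\omega(\sigma)\lesssim\omega(\sigma_1)+(D+\Sigma)(\sigma)+\int_{\sigma_1}^\sigma(D+\Sigma)\,dr . \tag{15}$$

*Proof.* Fix $x$, and let $\mathcal R$ denote any term of size $O(|W||W_*|+D+\Sigma)$. By (14), this includes all terms with spatial derivatives. The Hamiltonian constraint and the gauge conditions read
$$\dot h_{ii}+3z=my+\mathcal R,\qquad -\tfrac12(\dot h_{00}+\dot h_{ii})=F_0/\mathcal H+\mathcal R,\qquad -\dot h_{0i}=2h_{0i}+\mathcal R ,$$
where $h_{ii}$ is the trace. The first two give $\dot h_{00}=3z-my-2F_0/\mathcal H+\mathcal R$.

Substitute this into (12), using $2\ddot u=\dot y-\dot h_{00}-2\dot\epsilon u-2\epsilon\dot u$. Together with the definition of $y$ and the spatial part of (11), this yields
$$\begin{aligned}\partial_\sigma(my)&=-(3-\epsilon)my+\mathcal R,\\ \dot u&=-\epsilon u-\tfrac12h_{00}+\tfrac12y,\\ \dot h_{00}&=-2mu-(2\alpha-3)h_{00}-my+\mathcal R,\\ \dot h_{0i}&=-2h_{0i}+\mathcal R,\\ \ddot h_{ij}&=-(3-\epsilon)\dot h_{ij}+O(|y|+|u|+|h_{00}|)+\mathcal R .\end{aligned}$$

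This is a block triangular system for $Z=(my;\,u,h_{00};\,h_{0i};\,\dot h_{ij})$. Each diagonal block is uniformly dissipative, by $\epsilon<3/2$ and (7). The same equations show that $|W_*|\lesssim|Z|+D+\Sigma$. Hence $|\mathcal R|\lesssim\omega_*|Z|+D+\Sigma$.

Let $\|Z\|^2$ be the sum of squares with sufficiently small constant weights on successive blocks. For small $\omega_*$ it satisfies
$$\partial_\sigma\|Z\|^2\le-2\delta_0\|Z\|^2+C\|Z\|(D+\Sigma).$$
This proves the first estimate. Integrating $\dot h_{ij}$ gives (15). ∎

Let $\mathcal N_K$ be the part of $\mathcal N$ that comes from wave numbers $|k|\ge K$. In case (a), take $K$ to be the smallest nonzero wave number, so that $\mathcal N_K=\mathcal N$. In cases (b) and (c), take $K$ large. Either way, $\vartheta=\sup_{\sigma\ge\sigma_1}\mathcal H/K$ can be made as small as we wish.

**Lemma 2.** *Let $\lambda<1$. If $\vartheta$ is small enough, then*
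$$\mathcal N_K(\sigma)\lesssim e^{-\lambda(\sigma-\sigma_1)}\mathcal N(\sigma_1)+\int_{\sigma_1}^\sigma e^{-\lambda(\sigma-r)}\omega\mathcal N\,dr . \tag{16}$$

*Proof.* Let $v$ be the part of $\partial^I\psi$ with $|k|\ge K$, where $I$ is a spatial multi-index and $1\le|I|\le s$. Then $\mathcal H\|v\|_2\le\vartheta\|\nabla v\|_2$. In this proof, set $m=c=1$ when $\psi$ is a metric component. By (9) and (13),
$$v''-2B^i\partial_iv'-C^{ij}\partial_i\partial_jv+(d+\dot m/m)\mathcal Hv'=G ,$$
where $d=2\alpha-2$ for $h_{00}$ and $d=2$ otherwise.

The source $G$ consists of the right sides of (13), the omitted terms $\mathcal H^2U$, and nonlinear errors. The Moser and commutator inequalities [18], with (10) and (14), bound the errors:
$$\mathcal H^2\|\partial^IQ\|_2\lesssim\mathcal H^2\omega\|\nabla W\|_{H^{s-1}}\lesssim\mathcal H\omega\mathcal N,$$
$$\|[\partial^I,C^{ij}]\partial_i\partial_j\psi\|_2\lesssim\|\nabla C\|_{H^{s-1}}\mathcal N\lesssim\mathcal H\omega\mathcal N .$$
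The commutator with $B$ is treated in the same way.

In case (a) no frequency projection is needed. In the other cases $\mathcal H\asymp1$, and the projection onto $|k|<K$ is smoothing. Its commutators with the operators involving $B$ and $C$ therefore contribute $O(\omega\mathcal N)$, with a constant depending on $K$.

Define
$$e[v]=\frac mc\int\left(v'^2+C^{ij}\partial_iv\,\partial_jv+2\kappa\mathcal Hvv'\right)dx,\qquad \kappa=1+\tfrac12\partial_\sigma\ln(mc).$$
For small $\vartheta$ and $\omega_*$, we have $e\asymp\|\partial v\|_2^2$. Differentiate and integrate by parts. In $\dot e+2e$, the coefficients of $v'^2$ and of $c^2|\nabla v|^2$ are, apart from the factor $m/c$,
$$\frac{\dot m}m-\frac{\dot c}c-2d-2\frac{\dot m}m+2\kappa+2=4-2d\le0,\qquad \frac{\dot m}m+\frac{\dot c}c-2\kappa+2=0 .$$
The terms in $vv'$ are $O(\vartheta)e$. By (10) and (14), the terms due to $B$ and $C^{ij}-c^2\delta^{ij}$ are $O(\omega)e$. Hence
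$$\dot e+2e\lesssim(\vartheta+\omega)e+\mathcal H^{-1}e^{1/2}\|G\|_2 .$$

Sum over $I$ and over components, giving the four lines of (13) the weights $1,\theta,\theta^2,\theta^3$. Call the result $E$. Triangularity gives
$$\dot E+2E\le C\left(\theta^{1/2}+\vartheta\theta^{-3/2}\right)E+C_{K,\theta}\,\omega\mathcal NE^{1/2},$$
where $C$ does not depend on $K$ or $\theta$. Choose $\theta$, and then $\vartheta$, so that the first term on the right is at most $2(1-\lambda)E$. Since $E^{1/2}\asymp\mathcal N_K$, integration gives (16). ∎

The same energy, applied to (4), shows that large $|k|$ are damped in case (b).

Suppose next that $\mathcal H$ and $c$ have positive limits. Then $\int(1-\epsilon)\,d\sigma$ converges and $\dot\epsilon$ is bounded, so $\epsilon\to1$. As a system for $(\zeta,m\zeta')$, equation (4) then has coefficients that converge to those of a damped oscillator. So every $k\ne0$ is damped.

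In case (c), let $\Lambda>0$ be the largest Floquet exponent of (4), per unit $\sigma$, among the modes of the torus. By the Wronskian identity, the two exponents of each mode sum to $-2$. Hence all solutions grow at most like $e^{\Lambda\sigma}$.

**Lemma 3.** *In cases (b) and (c), let $0<|k|<K$, and let $X=(U_k,U_k')$ be the Fourier coefficient. Then*
$$X(\sigma)=\Phi(\sigma,\sigma_1)\Pi X(\sigma_1)+\int_{\sigma_1}^\sigma\Phi(\sigma,r)\,O(\omega\mathcal N)\,dr+O(\omega\mathcal N). \tag{17}$$
*Here $\Pi$ projects onto the solutions of the linearized constraints and gauge conditions, and $\Phi$ is the linear evolution on that subspace. We have $\|\Phi(\sigma,r)\|\lesssim e^{-\lambda(\sigma-r)}$, with some $\lambda>0$ in case (b) and with $\lambda=-\Lambda$ in case (c).*

*Proof.* A nonzero Fourier coefficient is bounded by the $L^2$ norm of the gradient. So (9) and (10) give $\dot X=\mathsf AX+O(\omega\mathcal N)$, where $\mathsf A$ is the linearized system. Likewise, the four constraints and four gauge conditions give $\mathsf CX=O(\omega\mathcal N)$, where $\mathsf C$ is their linear part.

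The matrix $\mathsf C$ has full rank uniformly in time. Indeed, the momentum constraints can be solved for $k^j(h_{ij}'-\delta_{ij}h_{ll}')$, then the Hamiltonian constraint for $u'$, and then the gauge conditions for $h_{0\mu}'$. So the orthogonal projection $\Pi$ onto $\ker\mathsf C$ has a bounded derivative, and $X-\Pi X=O(\omega\mathcal N)$.

The linear flow preserves $\ker\mathsf C$, by the linearized form of the propagation argument in Section III A. Thus $\dot\Pi+\Pi\mathsf A=\mathsf A$ on $\ker\mathsf C$. It follows that $\partial_\sigma(\Pi X)-\mathsf A\Pi X$ lies in $\ker\mathsf C$ and is $O(\omega\mathcal N)$. Duhamel's formula gives (17).

To bound $\Phi$ we use standard linear perturbation theory [17]. For $k\neq0$, every solution of the linearized field equations is uniquely a sum of three parts:

- a transverse traceless part, whose amplitude obeys $v''+2\mathcal Hv'+k^2v=0$;
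- a scalar part, with $u=0$, $h_{ij}=2\zeta\delta_{ij}$, $h_{00}=-2\dot\zeta$ and $h_{0i}=-\partial_i(\zeta/\mathcal H+m\zeta'/k^2)$, where $\zeta$ obeys (4);
- a gauge part, with $u=\mathcal H\xi^0$ and $h_{\mu\nu}=2\partial_{(\mu}\xi_{\nu)}+2u\eta_{\mu\nu}$.

The gauge part has $\Gamma_\mu=\Box\xi_\mu-2\partial_\mu u$. Put $\xi=\xi^0$ and $\chi=\xi'+\mathcal H\xi$. The gauge condition becomes
$$\begin{aligned}&\xi'=\chi-\mathcal H\xi,\qquad \chi'=-(2\alpha-3)\mathcal H\chi+(m\mathcal H^2-k^2)\xi+O(|\zeta|+|\zeta'|),\\ &\xi_i''+2\mathcal H\xi_i'+k^2\xi_i=O(|\zeta|+|\zeta'|).\end{aligned}$$

Without the sources, $|\chi|^2+(1+k^2)|\xi|^2$ decays exponentially, by (8). The unforced equations for $v$ and $\xi_i$ are also exponentially stable. A Lyapunov function for them is $|v'|^2+k^2|v|^2+\theta\,\mathrm{Re}(v\bar v')$ with $\theta$ small.

Finally, $\zeta$, $v$ and $\xi^\mu$ are algebraic in $u$ and $h_{ij}$, and their second derivatives are given by the equations above. So these quantities and their first derivatives are together comparable to $X$. The bounds on $\Phi$ now follow from those on (4). ∎

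### C. Proof of Theorem 1

**Cases (a) and (b).** In case (a), Lemma 2 gives (16) with $\mathcal N$ on the left, for any $\lambda<1$. In case (b), Lemmas 2 and 3 give the same for some $\lambda>0$, after the last term of (17) is absorbed. By Gronwall's inequality,
$$\mathcal N(\sigma)\lesssim e^{-(\lambda-C\omega_*)(\sigma-\sigma_1)}\mathcal N(\sigma_1).$$

In case (a), $\partial_\sigma\ln\mathcal H^{-2}=2(\epsilon-1)$ has upper limit less than $1$. We take $\lambda$ above that limit. Then in both cases, for some $\delta>0$,
$$(D+\Sigma)(\sigma)\lesssim e^{-\delta(\sigma-\sigma_1)}\omega(\sigma_1).$$
Now (15) gives $\omega\le C_1\omega(\sigma_1)$. If $\omega(\sigma_1)<\omega_*/2C_1$, the bound $\omega\le\omega_*$ is strictly improved, and the solution continues for all time.

Lemma 1 then gives the decay of $W_*$, and (9) gives that of $\mathcal H^{-2}U''$. Since $\dot h_{ij}$ decays exponentially in $\sigma$ and $\nabla h_{ij}\to0$, the matrix $h_{ij}$ tends to a constant. This proves (5).

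On the background itself, $D=0$ and $\omega\to0$, whatever its initial anisotropy. Choose $\sigma_1$ so late that its value of $\omega$ is as small as desired from then on. Continuous dependence on $[\sigma_0,\sigma_1]$ gives the required smallness of $\omega(\sigma_1)$ for nearby data, and also the uniform closeness.

It remains to prove completeness. Let $\mathcal E$ and $\pi$ be the energy and momentum of a future causal geodesic relative to the slices, and let $\varsigma$ be its affine parameter. Write $\hat K$ for the second fundamental form and $N$ for the lapse. Then
$$\frac{d\mathcal E}{d\varsigma}=-\hat K(\pi,\pi)-\mathcal E\,\pi^i\partial_i\ln N\le-H|\pi|\left(|\pi|-C\omega\mathcal E\right).$$
The right side is nonpositive when $|\pi|\ge\mathcal E/2$, which holds whenever $\mathcal E$ is large. So $\mathcal E$ is bounded, and $d\varsigma=N\,d\tau/\mathcal E\gtrsim dt$. The slices are compact, so an inextendible geodesic crosses all later slices. Therefore $\varsigma\to\infty$.

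**Case (c).** Here $\Sigma=0$. Let $k$ attain $\Lambda$, and let $\zeta_+$ and $\zeta_-$ be the growing and decaying Floquet solutions. Choose a late $\sigma_1$ with $\zeta_-(\sigma_1)\ne0$.

At that time keep the background spatial metric and $\phi$. For small $\ell>0$ prescribe
$$\hat K^i{}_j=H\left(\delta^i_j+\ell\,\frac{k^ik_j}{k^2}\cos k\cdot x\right),\qquad 2Yf_Y-f=3+2\ell\cos k\cdot x .$$
The second equation determines $Y$ near $1$, because $m>0$. These data satisfy the momentum and Hamiltonian constraints exactly.

To first order in $\ell$ they have $\zeta=0$ and $\dot\zeta=-(\ell/m)\cos k\cdot x$. The corresponding linear solution thus has a nonzero component along $\zeta_+$.

Put $\Theta=\ell e^{\Lambda(\sigma-\sigma_1)}$. Lemmas 2 and 3 give
$$\mathcal N\le C_0\Theta+C\int_{\sigma_1}^\sigma e^{\Lambda(\sigma-r)}\omega\mathcal N\,dr .$$
As long as $\mathcal N\le2C_0\Theta$, (15) gives $\omega\lesssim\Theta$, and the integral is $O(\Theta^2)$. By continuity, the solution exists and obeys these bounds until $\Theta$ reaches a fixed value independent of $\ell$. By (17), the mode $k$ differs from the linear solution by $O(\Theta^2)$.

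By the Gauss equation, $R_\phi/H(\phi)^2$ is a smooth function of $W$, $\mathcal H^{-2}\partial^2U$ and $\sigma$. It vanishes on the background, and its linear part is $-4\mathcal H^{-2}\Delta\zeta$.

Consider the times, one in each period, at which $|\zeta_+|e^{-\Lambda\sigma}$ is greatest. At these times the $k$-th Fourier coefficient of $R_\phi/H(\phi)^2$ has modulus at least $c_1\Theta-C\Theta^2-C\ell$, with $c_1>0$. Choose such a time at which $\Theta$ is comparable to a small fixed constant. For all small $\ell$ this gives (c). ∎

A canonical field has $f=\frac32\Omega[(1+w)Y+w-1]$ and $c=1$. The stability statement of [12] is therefore the case of Theorem 1(a) with $\Omega=1$ and constant $w\in(-1/3,0)$.

## IV. Tachyon field in Bianchi type-I metric

The tachyon has $P=-V(T)\sqrt{1+\hat g^{\mu\nu}\partial_\mu T\partial_\nu T}$. For a homogeneous field write $x=dT/dt$. Then $\rho=V/\sqrt{1-x^2}$ and $w=x^2-1$.

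**Theorem 2.** *Let smooth scale factors $R_i(t)$ with $H>0$ be given. Put $\rho=\sum_{i<j}H_iH_j$ and $w=-1-\dot\rho/3\rho$. The scale factors are produced by a tachyon with $V>0$ and $0<x<1$ if and only if*
$$a^3(H_i-H)\ \text{is constant for each }i,\qquad \rho>0,\qquad -1<w<0 . \tag{18}$$
*The potential is then determined, up to a shift of $T$, by*
$$T=\int\sqrt{1+w}\,dt,\qquad V=\sqrt{-w}\,\rho . \tag{19}$$

*Suppose also that the history extends to $t=\infty$, and that $w$ stays in a compact subset of $(-1,0)$ and has bounded $\sigma$-derivatives of every order. Then the solution is regular, and Theorem 1 applies. In particular, it is stable on every torus whenever $da/dt$ has a finite limit. This includes every such history that is eventually non-accelerating.*

*Proof.* Necessity of (18) and (19) follows from (1). Conversely, $T$ in (19) is strictly increasing, so (19) defines $V(T)$. This field has the required $\rho$ and $w$, so (1) holds. Since $x\neq0$, the conservation law in (1) is equivalent to the tachyon equation.

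In terms of $\phi$,
$$f=-3\Omega\sqrt{-w}\,\sqrt{1-(1+w)Y},$$
with $\Omega$ and $w$ evaluated at $\phi$. Since $\dot\Omega=3(1-w)\Omega(1-\Omega)$, the function $\Omega$ is nondecreasing and has bounded derivatives. On $Y=1$ we have $f_Y=\frac32\Omega(1+w)$ and $f_Y+2f_{YY}=-f_Y/w$. So the solution is regular, and $c^2=-w+O(\Sigma)$.

If $\mathcal H\to0$, apply Theorem 1(a). If $\mathcal H$ has a positive limit, then $\epsilon\to1$, so $w\to-1/3$ and $c$ converges. Apply Theorem 1(b). ∎

Formulas (19) are those of [3,4]. The first condition in (18) is classical [19], but it is not imposed in [4]. For $R_i=t^{n_i}$ with unequal exponents it forces $\sum n_i=1$. Then either $\rho=0$ or $w=1$. Hence the anisotropic power laws proposed in [4] are not tachyon solutions.

The stable anisotropic solutions nevertheless form a large family. Choose any constants $q_i$ with zero sum and any initial $\rho>0$. Choose any function $w(\sigma)$ with bounded derivatives and with $-1/3\le w\le w_+<0$. Equations (1) and (19) then give the solution and its potential by quadratures. It has $\epsilon\ge1$, so it is stable on every torus.

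For the inverse-square potential, all expanding solutions can be treated.

**Corollary 3.** *Let $V=A/T^2$ on $T>0$, with $A=2n\sqrt{1-2/(3n)}$ and $2/3<n\le1$. Every expanding Bianchi type-I solution has $x>0$ from some time on, and each $R_i/t^n$ has a positive limit. From that time on, the solution is stable on every torus.*

*Proof.* The tachyon equation is $dx/dt=-(1-x^2)(3Hx-2/T)$. Together with $V=3\Omega H^2\sqrt{1-x^2}$, it gives
$$\dot x=(1-x^2)\left[\sqrt{12\Omega/A}\,(1-x^2)^{1/4}-3x\right],\qquad \dot\Omega=3(2-x^2)\Omega(1-\Omega).$$
The solution is global in $\sigma$, and also in $t$ because $H$ decreases. The second equation gives $\Omega\to1$.

For $\Omega=1$, the bracket is positive on $[-1,0]$ and strictly decreasing on $[0,1]$. Its only zero is at $x^2=2/(3n)$. So the solution converges to this point, which is a hyperbolic sink.

Therefore $w$ has bounded derivatives, and $\epsilon\to1/n$ exponentially in $\sigma$. This gives the asymptotics of $R_i$ and shows that $\mathcal H$ has a finite limit. Theorem 2 applies. ∎

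Convergence of $da/dt$ cannot be weakened to boundedness. The obstruction is parametric resonance, which is familiar in linear inflationary theory [20].

**Corollary 4.** *For small $\mu>0$, reconstruct the potential from the isotropic history*
$$w=-\tfrac13+\tfrac23\mu\cos(\sigma/\mu^2).$$
*For a suitable origin of $T$, the function $T^2V$ is periodic in $\ln T$ and equals $2/\sqrt3+O(\mu)$. The solution is stable on every torus whose smallest nonzero wave number is large enough. It is nonlinearly unstable, in the sense of Theorem 1(c), on a nonempty open set of tori.*

*Proof.* Put $r=\sigma/\mu^2$. Then $\epsilon=1+\mu\cos r$, and we may normalize $\mathcal H=\exp(-\mu^3\sin r)$. Integrating (19) from $\sigma=-\infty$ gives the statement about $V$. Stability on small tori follows from Theorem 1(b).

Since $c^2=-w$, we have $m=3(1+3\mu\cos r)+O(\mu^2)$. Take $|k|=\sqrt3/(2\mu^2)$ and put $\varpi=\frac23m\mathcal H\,d\zeta/dr$. Equation (4) becomes
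$$\frac{d\zeta}{dr}=\tfrac12(1-3\mu\cos r)\varpi,\qquad \frac{d\varpi}{dr}=-\tfrac12(1+\mu\cos r)\zeta ,$$
up to coefficients of order $\mu^2$. For real solutions, $J=e^{ir/2}(\zeta+i\varpi)$ obeys
$$\frac{dJ}{dr}=\frac{i\mu}2\cos r\,\left(J-2e^{ir}\bar J\right)+O(\mu^2|J|).$$
Over one period, $J\mapsto J-i\pi\mu\bar J+O(\mu^2|J|)$. The real-linear map $J\mapsto-i\bar J$ has eigenvalues $\pm1$. So the Floquet multipliers are $-(1\pm\pi\mu)+O(\mu^2)$.

One multiplier has modulus greater than one, and this persists for nearby $|k|$. Theorem 1(c) applies to every torus that carries such a mode. ∎

If a small positive constant is added to this $w$, then $\mathcal H\to0$, and the reconstructed solution is stable on every torus. In this example, slowing the expansion restores stability.

## V. Conclusions

Conditions (18) decide which Bianchi type-I histories have a tachyonic potential. For non-accelerating histories with $w$ bounded away from zero and with bounded derivatives, the reconstructed solution attracts all nearby solutions on the torus, up to a constant change of the flat spatial metric. No shocks or caustics form in those solutions, and they are future complete. When $da/dt$ is periodic, the Floquet multipliers of (4) decide nonlinear stability, except in the marginal case of modulus one.

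Linear gravitational waves have amplitude proportional to $1/a$ when $w$ is a constant greater than $-1/3$. The exponent in Theorem 1(a) therefore cannot exceed one at the linear level. The same waves have $D\asymp a^{3w}$, so the decay (5) fails for the linearized equations when $w\ge0$.

The results do not cover histories with $w\to0$, histories in which $da/dt$ is unbounded or has $\liminf=0<\limsup$, or noncompact spatial slices.
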